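\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}
{\hfill$\blacksquare$\par\medskip}

\newcommand{\B}{\{0,1\}}
\newcommand{\sd}{d_{tv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{t_{\max}}
\newcommand{\szk}{\mathrm{SZK}}
\newcommand{\am}{\mathrm{AM}}
\newcommand{\coam}{\mathrm{coAM}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\GPTCS}{\mathrm{GPTCS}_{c,\delta}}
\newcommand{\GPTC}{\mathrm{GPTC}_{c,\delta}}
\newcommand{\GTC}{\mathrm{GTC}_{c,\delta}}

\title{The Complexity of Estimating Convergence Time\\ by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

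\begin{document}
\maketitle

\begin{abstract}
A convergence diagnostic tries to tell whether a Markov chain has come
close to stationarity. Bhatnagar, Bogdanov and Mossel classified the
complexity of this task for chains described by circuits. We give a short
proof of their classification.
\begin{itemize}
\item For a rapidly mixing chain with a specified starting state, the
problem is $\szk$-hard. For every constant gap it lies in $\szk$, and
therefore in $\am\cap\coam$.
\item From the worst starting state it is $\conp$-hard and lies in $\coam$.
\item Without a bound on the mixing time it is $\pspace$-complete.
\end{itemize}
The main step is an inclusion--exclusion formula showing that the overlap
of two distributions is, up to a factor arbitrarily close to $1$, a
constant multiple of a difference of two entropies. It takes the place of
the hashing protocols and the polynomial approximations of earlier proofs.
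All three hardness results come from one chain with random restarts.
\end{abstract}

\section{Introduction}

Anyone who samples by Markov Chain Monte Carlo has to decide when to stop
the chain. Useful bounds on the mixing time are rarely available, so the
decision is usually left to a statistical diagnostic. Bhatnagar, Bogdanov
and Mossel~\cite{BBM} showed that no efficient diagnostic is always right,
unless every problem with a statistical zero-knowledge proof is easy. This
holds even if the diagnostic is told the starting state and a polynomial
bound on the mixing time. Their main theorem says that this diagnostic
problem is $\szk$-hard, that it is in $\am\cap\coam$, and that it is in
$\szk$ when the gap between ``close'' and ``far'' is wide enough.

The difficulty lies in the upper bounds, which amount to deciding whether
two samplable distributions are at distance at least $a$ or at most $b$.
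Sahai and Vadhan~\cite{SV} put this problem in $\szk$ when $a^2>b$, and
Holenstein and Renner~\cite{HR} showed that black-box polarization of the
kind they used cannot go further. To reach all $a>b$, the authors
of~\cite{BBM} built a $\coam$ protocol from two nested layers of hashing,
run at many scales and combined by summation by parts. Berman, Degwekar,
Rothblum and Vasudevan~\cite{BDRV} later gave a more direct constant-round
protocol. With either protocol, membership in $\szk$ needs a separate
argument.

The closest work to ours is by Hu and Liu~\cite{HL}, who recently proved
that the problem is in $\szk$ for all constants $a>b$. They reduce it to
comparing two entropies, by writing the distance approximately as a signed
combination of Jensen--Shannon divergences. To find the combination they
approximate $|x|$ by a polynomial, match it to the truncated Taylor series
of the binary entropy through a Vandermonde system, and then control the
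truncation and the rounding of the coefficients.

We follow Hu and Liu in using a signed sum of entropies of mixtures. Our
contribution is a sum for which none of that analysis is needed. Its
coefficients are the signs $\pm1$ of inclusion--exclusion, and it can be
evaluated exactly: a point with probabilities $p$ and $q$ contributes a
fixed multiple of
\[
\int_0^\infty (1-e^{-pu})^k(1-e^{-qu})^k\,\frac{du}{u^2}.
\]
Replace the factor with the larger probability first by the other factor
and then by $1$. This traps the integral between two multiples of
$\min(p,q)$, and the two multiples are nearly equal for a suitable $k$.
Both upper bounds of the main theorem follow from this one estimate and
from facts about $\szk$ that were known by 1999. The alternating sum of
$x\ln x$ that we use was studied for a different purpose by Down and
Mediano~\cite{DM}, who call it the interior loss and prove its sign and
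monotonicity properties. We have not seen it used to estimate statistical
distance.

The constants in our reduction grow quickly as the gap shrinks. We
therefore do not recover the results of~\cite{BDRV,HL} for gaps that tend
to zero, which the main theorem of~\cite{BBM} does not involve.

\section{Results}

We use the definitions of~\cite{BBM}. The variation distance of two
distributions is
\[
\sd(p,q)=\frac12\sum_\omega|p(\omega)-q(\omega)|
=1-\sum_\omega\min\{p(\omega),q(\omega)\}.
\]

\begin{definition}[Mixing time]
Let $P$ be an ergodic chain on $\Omega$ with stationary distribution $\pi$.
Put
\[
d(t)=\max_{y,z\in\Omega}\sd(P^t(y,\cdot),P^t(z,\cdot)),\qquad
d_x(t)=\sd(P^t(x,\cdot),\pi).
\]
Then $\tau(\eps)$ is the least $t$ with $d(t)\le\eps$, and $\tau_x(\eps)$
is the least $t$ with $d_x(t)\le\eps$.
\end{definition}

Both $d$ and $d_x$ are non-increasing, $d_x\le d$, and
$d(s+t)\le d(s)d(t)$; see~\cite[Chapter 4]{LPW}.

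\begin{definition}
A chain $P$ on $\Omega\subseteq\B^n$ is \emph{specified} by a circuit
$C\colon\B^n\times\B^m\to\B^n$ if, for each $y\in\Omega$ and uniformly
random $r$, the output $C(y,r)$ has law $P(y,\cdot)$.
\end{definition}

\subsection{Specified Starting Point}

\noindent\textbf{Problem:} $\GPTCS$.\\
\textbf{Input:} A circuit specifying $P$, a state $x\in\Omega$, and
integers $t,\tmax$ in unary.\\
\textbf{Promise:} $P$ is ergodic and $\tau(1/4)\le\tmax$.\\
\textbf{YES instances:} $\tau_x(1/4-\delta)<t$.\\
\textbf{NO instances:} $\tau_x(1/4+\delta)>ct$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $c\ge1$ and $\delta$ be constants.
\begin{itemize}
\item If $0<\delta\le1/4$, then $\GPTCS$ is in $\szk$ and in
$\am\cap\coam$.
\item If $0\le\delta<1/4$, then $\GPTCS$ is $\szk$-hard, even for
prescribed times $t\ge2$ and $\tmax$ satisfying
\begin{equation}\label{eq:range}
4ct\le(3/4-\delta)\,\tmax .
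\end{equation}
\end{itemize}
\end{theorem}

Prescribed times are any functions of the length of the instance being
reduced that can be written down in unary in polynomial time. We take
$t\ge2$ only because the inequality defining YES instances is strict, so
that $t=1$ would leave the chain no step to make.

This contains all three parts of~\cite[Theorem 1]{BBM}. Membership in
$\szk$ is proved there only for $\delta>0.116\ldots$; the extension to all
$\delta>0$ can also be deduced from~\cite{HL}. Hardness is stated there for
$c<\frac{\tmax}{4t}\ln\frac2{1+4\delta}$. That condition
implies~\eqref{eq:range}, because $\ln2<3/4$ and
$\ln(1+4\delta)\ge\delta$ for $0\le\delta\le1/4$.

The same tools give the other two classification theorems of~\cite{BBM}.

\subsection{Worst Starting Point}

\noindent\textbf{Problem:} $\GPTC$.\\
\textbf{Input and promise:} As for $\GPTCS$.\\
\textbf{YES instances:} $\tau(1/4-\delta)<t$.\\
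\textbf{NO instances:} $\tau(1/4+\delta)>ct$.

\medskip
For this problem membership in $\Omega$ is understood to be efficiently
testable, as it must be for the protocol of~\cite{BBM} too.

\begin{theorem}\label{thm:worst}
Let $c\ge1$ and $\delta$ be constants.
\begin{itemize}
\item If $0<\delta\le1/4$, then $\GPTC$ is in $\coam$.
\item If $0\le\delta<1/4$, then $\GPTC$ is $\conp$-hard, even for
prescribed times $t\ge2$ and $\tmax$ satisfying~\eqref{eq:range}.
\end{itemize}
\end{theorem}

The condition in~\cite{BBM} is
$c<\frac{3/4-\delta}{2}\sqrt{\tmax/(t^2n^3)}$. It forces $\tmax>4$, hence
$\sqrt{\tmax}/2\le\tmax/4$, and so it also implies~\eqref{eq:range}.

\subsection{Unbounded Mixing Times}

\noindent\textbf{Problem:} $\GTC$.\\
\textbf{Input:} A circuit specifying $P$, a state $x\in\Omega$, and an
integer $t\ge 1$ in binary.\\
\textbf{Promise:} $P$ is ergodic.\\
\textbf{YES and NO instances:} As for $\GPTC$.

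\begin{theorem}\label{thm:pspace}
Let $1\le c\le\exp(n^{O(1)})$.
\begin{itemize}
\item If $\exp(-n^{O(1)})<\delta\le1/4$, then $\GTC$ is in $\pspace$.
\item If $0\le\delta<1/4$, then $\GTC$ is $\pspace$-hard.
\end{itemize}
\end{theorem}

\section{Entropies for Statistical Distance}\label{sec:sd}

A circuit run on a uniformly random input samples a distribution. Both
problems below take a pair of such circuits as input. Entropy $H$ is
measured with natural logarithms.
\begin{itemize}
\item \textsc{Statistical Distance}, $\SD_{a,b}$. A pair $(p,q)$ is a YES
instance if $\sd(p,q)\ge a$ and a NO instance if $\sd(p,q)\le b$.
\item \textsc{Entropy Difference}, $\ED$. A pair $(A,B)$ is a YES instance
if $H(A)-H(B)\ge1$ and a NO instance if $H(A)-H(B)\le-1$.
\end{itemize}
We use three classical facts about $\szk$.
\begin{itemize}
\item[(F1)] Every promise problem with a polynomial-time many-one reduction
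to $\ED$ is in $\szk$ \cite{GV,GSV,SV}. (The usual statement has a gap of
one bit, which is smaller than ours.)
\item[(F2)] $\szk\subseteq\am\cap\coam$ \cite{For,AH}.
\item[(F3)] For each constant $\eps>0$, every problem in $\szk$ has a
polynomial-time many-one reduction to the complement of
$\SD_{1-\eps,\eps}$ \cite{SV,Oka}.
\end{itemize}

The statement of the next theorem is due to Hu and Liu~\cite{HL}. Its
consequence for $\am\cap\coam$ is \cite[Theorem 4]{BBM}.

\begin{theorem}\label{thm:sd}
For all constants $0\le b<a\le1$, both $\SD_{a,b}$ and its complement
reduce to $\ED$. Hence both are in $\szk$ and in $\am\cap\coam$.
\end{theorem}

\subsection{An inclusion--exclusion estimate}

Let $p$ and $q$ be distributions on $\B^n$. Let $k\ge2$ be a power of two
and put $N=2k$. Set $p_1=\dots=p_k=p$ and $p_{k+1}=\dots=p_N=q$. For
$S\subseteq[N]$ define a distribution $X_S$ as follows.
\begin{quote}
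Choose $i\in[N]$ uniformly. If $i\in S$, output a sample from $p_i$.
Otherwise output $\bot_i$.
\end{quote}
Here $\bot_1,\dots,\bot_N$ are distinct symbols outside $\B^n$. Let $A$ be
the product of the $X_S$ with $|S|$ odd, and let $B$ be the product of the
$X_S$ with $|S|$ even. For $j\ge2$ define the finite positive constant
\[
I_j=\int_0^\infty(1-e^{-u})^j\,\frac{du}{u^2}.
\]

\begin{lemma}\label{lem:sandwich}
$\displaystyle
\frac{I_{2k}}{N}\bigl(1-\sd(p,q)\bigr)\ \le\ H(A)-H(B)\ \le\
\frac{I_k}{N}\bigl(1-\sd(p,q)\bigr).$
\end{lemma}

\begin{proof}
For $x\ge0$, with $0\ln0=0$, we have the standard formula
\begin{equation}\label{eq:xlnx}
x\ln x=\int_0^\infty\bigl(e^{-xu}-1+x(1-e^{-u})\bigr)\frac{du}{u^2}.
\end{equation}
Indeed, for $x>0$ integration by parts turns the right side into
$x\int_0^\infty(e^{-u}-e^{-xu})\,du/u$, which is Frullani's integral.

Fix $\omega\in\B^n$ and write $x_i=p_i(\omega)/N$. Then $X_S$ outputs
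$\omega$ with probability $x_S=\sum_{i\in S}x_i$. Since $N\ge2$, the
alternating sum $\sum_S(-1)^{|S|}$ annihilates every affine function of the
indicator vector of $S$. When we apply it to~\eqref{eq:xlnx} at $x=x_S$,
only the term $e^{-x_Su}$ survives, and so
\[
\sum_{S\subseteq[N]}(-1)^{|S|}\,x_S\ln x_S
=\int_0^\infty\prod_{i=1}^N(1-e^{-x_iu})\,\frac{du}{u^2}.
\]
The symbols $\bot_i$ contribute $(N-|S|)(\ln N)/N$ to $H(X_S)$. This is
affine as well, so it also cancels. Entropy is additive over products, and
therefore
\begin{equation}\label{eq:identity}
H(A)-H(B)=-\sum_S(-1)^{|S|}H(X_S)
=\sum_\omega\int_0^\infty
(1-e^{-p(\omega)u/N})^k(1-e^{-q(\omega)u/N})^k\,\frac{du}{u^2}.
\end{equation}
Put $y_\omega=\min\{p(\omega),q(\omega)\}/N$. The numerator
in~\eqref{eq:identity} lies between $(1-e^{-y_\omega u})^{2k}$ and
$(1-e^{-y_\omega u})^k$. Rescaling $u$ shows that the integral lies between
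$y_\omega I_{2k}$ and $y_\omega I_k$. Finally,
$\sum_\omega y_\omega=(1-\sd(p,q))/N$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For every $0\le\rho<1$ there is a power of two $k\ge2$ with
$I_{2k}>\rho I_k$.
\end{lemma}

\begin{proof}
If not, $I_{2^m}$ decays exponentially in $m$. But
$(1-e^{-u})^j\ge1-je^{-u}\ge1/2$ for $u\ge\ln(2j)$. Hence
$I_j\ge1/(2\ln(2j))$, and $I_{2^m}\ge1/(2m+2)$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Take $k$ from Lemma~\ref{lem:ratio} with $\rho=(1-a)/(1-b)$. Then
\[
\alpha:=(1-b)I_{2k}/N\ >\ \beta:=(1-a)I_k/N .
\]
By Lemma~\ref{lem:sandwich}, $H(A)-H(B)$ is at least $\alpha$ when
$\sd(p,q)\le b$, and at most $\beta$ when $\sd(p,q)\ge a$. Fix an integer
$R\ge3/(\alpha-\beta)$ and then an integer $K$ with
$R\beta+1\le K\ln2\le R\alpha-1$. Let $A'$ consist of $R$ independent
copies of $A$. Let $B'$ consist of $R$ independent copies of $B$ and $K$
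further uniform bits. Then $H(A')-H(B')$ is at least $1$ in the first case
and at most $-1$ in the second.

The numbers $N,R,K$ depend only on $a$ and $b$, and $N$ is a power of two.
So circuits sampling $A'$ and $B'$ exactly can be built in polynomial time.
The pair $(B',A')$ reduces $\SD_{a,b}$ to $\ED$, and $(A',B')$ does the
same for the complement. Now apply (F1) and (F2).
\end{proof}

\section{Diagnosing Convergence under a Polynomial Mixing Bound}

We begin with the first part of Theorem~\ref{thm:main}. As in~\cite{BBM},
a long run of the chain stands in for the stationary distribution.

\begin{lemma}\label{lem:member}
For $c\ge1$ and $0<\delta\le1/4$, $\GPTCS$ is in $\szk$ and in
$\am\cap\coam$.
\end{lemma}

\begin{proof}
Fix $j$ with $4^{-j}\le\delta/2$. Iterating the given circuit yields
polynomial-size samplers for $p=P^t(x,\cdot)$ and $q=P^{j\tmax}(x,\cdot)$.
By the promise, $\sd(q,\pi)\le d(\tmax)^j\le\delta/2$, so $\sd(p,q)$ is
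within $\delta/2$ of $d_x(t)$. A YES instance has $d_x(t)\le1/4-\delta$. A
NO instance has $d_x(t)>1/4+\delta$, because $ct\ge t$. We have thus
reduced $\GPTCS$ to the complement of $\SD_{1/4+\delta/2,\,1/4-\delta/2}$,
and Theorem~\ref{thm:sd} applies.
\end{proof}

All our hardness proofs use the familiar device, going back to Doeblin, of
restarting a chain at random. Let $Q$ be any transition matrix on $\B^n$,
let $\nu$ be a distribution of full support, and let $\gamma=2^{-\ell}$
with $\ell\ge1$. The \emph{restart chain} is
\[
P(y,\cdot)=(1-\gamma)\,Q(y,\cdot)+\gamma\,\nu .
\]
Its entries are positive, so it is ergodic. A circuit for it is built from
circuits for $Q$ and $\nu$ and $\ell$ extra coins. If the entries of a row
vector $v$ sum to zero, then $vP=(1-\gamma)vQ$, and the entries of $vQ$
again sum to zero. Hence for all distributions $\mu,\mu'$ and all $s\ge0$,
\begin{equation}\label{eq:restart}
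\sd(\mu P^s,\mu'P^s)=(1-\gamma)^s\,\sd(\mu Q^s,\mu'Q^s).
\end{equation}

In this section $t$ and $\tmax$ satisfy~\eqref{eq:range}, and $\gamma$ is
the power of two with $3/(2\tmax)\le\gamma<3/\tmax$. (Note that
\eqref{eq:range} gives $\tmax>3$, so $\gamma<1$.) By~\eqref{eq:restart},
$d(\tmax)\le e^{-3/2}<1/4$. So \emph{the promise holds whatever $Q$ and
$\nu$ are}. Moreover, by~\eqref{eq:range} and $\delta\le1/4$,
\begin{equation}\label{eq:survive}
(1-\gamma)^{\lfloor ct\rfloor}\ \ge\ 1-\gamma ct\ >\
1-\tfrac34\bigl(\tfrac34-\delta\bigr)\ \ge\ \tfrac38+\delta .
\end{equation}

The next lemma completes the proof of Theorem~\ref{thm:main}. The idea,
taken from~\cite{BBM}, is to hold a sample for a long time before replacing
it.

\begin{lemma}\label{lem:szkhard}
For $0\le\delta<1/4$, $\GPTCS$ is $\szk$-hard with any prescribed $t\ge2$
and $\tmax$ satisfying~\eqref{eq:range}.
\end{lemma}

\begin{proof}
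Fix a power of two $\eps\le(1/4-\delta)/4$. By (F3) we may start from
samplers for $p$ and $q$ on $\B^n$, with $\sd(p,q)\le\eps$ in the YES case
and $\sd(p,q)\ge1-\eps$ in the NO case. After prefixing a $1$ to all
outputs, we may assume that neither sampler outputs $x=0^n$.

Let $Q$ move from $x$ to a sample of $p$ and leave every other state fixed.
Then $Q^2=Q$ and $qQ=q$. Let $\nu=(1-\eps)q+\eps U$, where $U$ is uniform,
and let $P$ be the restart chain. Multiplying the equation
$\pi=(1-\gamma)\pi Q+\gamma\nu$ on the right by $Q$ gives $\pi Q=\nu Q$.
So~\eqref{eq:restart}, applied to the point mass at $x$ and to $\pi$, gives
\[
d_x(s)=(1-\gamma)^s\,\sd(p,\nu Q)\qquad(s\ge1).
\]
Here $\nu Q=(1-\eps)q+\eps UQ$ is within $\eps$ of $q$.

In the YES case $d_x(1)\le2\eps\le1/4-\delta$, so
$\tau_x(1/4-\delta)\le1<t$. In the NO case, \eqref{eq:survive} and
$2\eps\le1/8$ give
$d_x(\lfloor ct\rfloor)\ge(1-\gamma)^{\lfloor ct\rfloor}-2\eps>1/4+\delta$,
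so $\tau_x(1/4+\delta)>ct$.
\end{proof}

We turn to the worst starting state. The protocol below, and the idea of
letting satisfying assignments trap the chain, are from~\cite{BBM}.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:worst}]
A YES instance has $d(t)\le1/4-\delta$ and a NO instance has
$d(t)>1/4+\delta$. To show that an instance is a NO instance, the prover
names $y,z\in\Omega$. The parties then run the $\am$ protocol for
$\SD_{1/4+\delta,\,1/4-\delta}$ given by Theorem~\ref{thm:sd} on
$P^t(y,\cdot)$ and $P^t(z,\cdot)$. Constant-round public-coin protocols can
be collapsed to $\am$~\cite{BM}, so $\GPTC\in\coam$.

For hardness, let $\psi$ be a formula in $n$ variables. By adding a
variable we may assume that $x=0^n$ does not satisfy it. Let $Q$ fix each
satisfying assignment and send every other string to $x$. Let $P$ be the
restart chain with $\nu$ uniform. If $\psi$ is unsatisfiable, all rows of
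$P$ are equal, so $d(1)=0$ and we have a YES instance. Otherwise $Q$ has
two fixed points. Then \eqref{eq:restart} and~\eqref{eq:survive} give
$d(\lfloor ct\rfloor)=(1-\gamma)^{\lfloor ct\rfloor}>1/4+\delta$, and we
have a NO instance.
\end{proof}

\section{Estimating Mixing Time without a Mixing Bound}

Theorem~\ref{thm:pspace} follows from two lemmas. The first uses repeated
squaring in the manner of Savitch~\cite{Sav}. The second, like its
counterpart in~\cite{BBM}, simulates a machine and sends rejecting runs
back to the start.

\begin{lemma}
For $c\ge1$ and $\exp(-n^{O(1)})<\delta\le1/4$, $\GTC$ is in $\pspace$.
\end{lemma}

\begin{proof}
It is enough to compute $d(t)$ with error less than $\delta$ and compare
the result with $1/4$. The set $\Omega$ consists of the strings reachable
from $x$, so it is decidable in polynomial space~\cite{Sav}. Entries of $P$
are computed exactly by trying all coin tosses. Put $M_1=P$. Obtain
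$M_{2s}$ from $M_s^2$, and $M_{2s+1}$ from $M_s^2P$, by rounding each entry
down to a multiple of $2^{-\lambda}$. An entry of $M_t$ is then computed by
a recursion of depth $O(\log t)$ that uses space polynomial in $\lambda$
and the input length.

In the maximum row-sum norm, all these matrices have norm at most $1$. So
$e_s=\|M_s-P^s\|$ satisfies $e_1=0$ and
$e_s\le2e_{\lfloor s/2\rfloor}+2^{n-\lambda}$. By induction
$e_t\le(t-1)2^{n-\lambda}$, which is less than $\delta$ for a polynomially
large $\lambda$. The quantity
$\max_{y,z\in\Omega}\frac12\|M_t(y,\cdot)-M_t(z,\cdot)\|_1$ is within $e_t$
of $d(t)$ and can be computed in polynomial space.
\end{proof}

\begin{lemma}
For $1\le c\le\exp(n^{O(1)})$ and $0\le\delta<1/4$, $\GTC$ is
$\pspace$-hard.
\end{lemma}

\begin{proof}
Fix a deterministic polynomial-space machine that always halts, and an
input to it. Encode configurations by $r$-bit strings. Let $z_0$ be the
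initial configuration and $z_{\rm acc}$ the unique accepting one. Let
$\sigma$ be the one-step map, which fixes halting configurations and
invalid strings. With $L=2^r$, the computation ends at $\sigma^{L-1}(z_0)$.
On pairs $(z,i)$ with $0\le i<L$, let $Q$ be the deterministic map
\[
(z,i)\mapsto
\begin{cases}
(\sigma(z),i+1)&\text{if } i<L-1,\\
(z,i)&\text{if } (z,i)=w:=(z_{\rm acc},L-1),\\
(z_0,0)&\text{otherwise.}
\end{cases}
\]
Let $P$ be the restart chain with $\nu$ uniform and $\gamma<1/(2ct)$, where
$t=2L+1$. Polynomially many coins suffice for this. Take $x=w$.

Under $Q$, every state reaches $w$ or $(z_0,0)$ within $L$ steps. If the
machine accepts, every state therefore reaches the fixed point $w$ within
$2L$ steps. By~\eqref{eq:restart}, $d(2L)=0$, which gives a YES instance.
If the machine rejects, $(z_0,0)$ lies on a cycle of $Q$ that avoids $w$.
By~\eqref{eq:restart},
$d(\lfloor ct\rfloor)=(1-\gamma)^{\lfloor ct\rfloor}>1/2>1/4+\delta$, which
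gives a NO instance.
\end{proof}

\end{document}
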